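\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\st}{\mathrm{st}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
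\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{K-moduli wall crossing for quasimaps to a GIT quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori and Maeda compared the moduli spaces of stable, Calabi--Yau, and log Fano quasimaps to an embedded projective variety, up to seminormalization. We prove their comparison theorem without seminormalization, and extend it to free GIT quotients by a torus of any rank. For nonabelian groups the same statement is false. We correct it by refining K-stability with the adjoint bundle of the quasimap. For every free GIT quotient of an affine scheme by a reductive group, the refined log Fano and Calabi--Yau stacks have isomorphic good moduli spaces, projective over the affine quotient. In every genus, each wall crossing factors through finitely many such moduli spaces, defined by explicit stability conditions.
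\end{abstract}
\maketitle

\section{Introduction}

\subsection{Moduli of maps and quasimaps}
A space of maps from curves can be compactified by letting the source break or by letting the map acquire base points. Weighted stable quasimaps interpolate between these two choices, and they are defined for GIT quotients of affine varieties by reductive groups \cite{MOP,Toda,CKM}. When the source is rational and the weights are small, there are no stable objects. Hashizume and Hattori \cite{HH} used K-stability to construct moduli spaces in this log Fano region.

Hattori and Maeda \cite{HM} joined the two regions through a moduli space of boundary polarized Calabi--Yau (CY) quasimaps. Their target is $[\operatorname{Cone}(X)/\Gm]$ for a projective variety $X\subset\PP^N$. Their comparison theorem \cite[Theorem~1.4]{HM} gives
\begin{equation}\label{eq:HM}
(M^{\st})^{\mathrm{sn}}\longrightarrow (M^{\mathrm{bpcy}})^{\mathrm{sn}}\cong (M^{\mathrm{Kps}})^{\mathrm{sn}},
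\end{equation}
and they remove the seminormalizations when $X=\PP^N$.

We remove the seminormalizations for every $X$. We then extend the moduli spaces, the wall crossings, and the comparison theorem to GIT targets with an arbitrary reductive group. These include toric varieties, flag varieties, complete intersections in them, and smooth quiver varieties with generic stability parameter.

\subsection{K-stability of quasimaps and its refinement}\label{sec:setup}
We work over an algebraically closed field $\K$ of characteristic zero. A \emph{GIT target} consists of an affine scheme $W$ of finite type, a reductive group $G$ acting on it, and a character $\theta$ such that $G$ acts freely on the $\theta$-semistable locus $W^{\mathrm{ss}}$. No condition is imposed on the singularities of $W$. Put
\[
\fX=[W/G],\qquad X=W^{\mathrm{ss}}/G\subset\fX,\qquad X_0=\Spec\K[W]^G,
\]
and let $\sL$ be the line bundle on $\fX$ given by $\theta$.

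Fix a genus $g$, a nonzero vector $\vec d=(d_0,\dots,d_r)\in\Z_{\ge0}^{r+1}$, and weights $\vec a=(a_0,\dots,a_r)\in\R_{>0}^{r+1}$. A \emph{quasimap} consists of a connected projective nodal curve $C$ of genus $g$, effective divisors $D_1,\dots,D_r$ of degrees $d_1,\dots,d_r$ in its smooth locus, and a morphism $q\colon C\to\fX$ with $\deg q^*\sL=d_0$ that sends the generic points and the nodes into $X$. Set
\[
H_{\vec a}=a_0\,q^*\sL+\sum_{i\ge1}a_iD_i,\qquad
\vec m(p)=(\ell(p),\operatorname{mult}_pD_1,\dots,\operatorname{mult}_pD_r),
\]
where $\ell(p)$ is the length of $p$ as a base point. The \emph{weight} of $p$ is $\vec a\cdot\vec m(p)$. We consider three stacks, each defined by a condition on geometric fibers.
\begin{itemize}
\item If $2g-2+\vec a\cdot\vec d>0$, the stack $\cM^{\st}_{\vec a}$ parameterizes \emph{stable} quasimaps: every point has weight at most $1$, and $K_C+H_{\vec a}$ is ample.
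\item If $2g-2+\vec a\cdot\vec d\ge0$, the stack $\cM_{\vec a}$ parameterizes quasimaps for which every point has weight at most $1$, and $K_C+(1+\delta)H_{\vec a}$ is ample for all $\delta>0$. We call the case $g=0$, $\vec a\cdot\vec d=2$ the \emph{CY case}.
\item If $g=0$, the stack $\cM^{\mathrm{Kss}}_{\vec a}$ parameterizes quasimaps with $C\cong\PP^1$ for which every point has weight at most $\frac12\vec a\cdot\vec d$. This condition depends only on the ray of $\vec a$. For $\vec a\cdot\vec d<2$ it is the criterion for K-semistability in \cite[Proposition~2.40]{HM}.
\end{itemize}

A base point has a finer invariant than its length, namely the cocharacter by which it modifies the $G$-bundle. Let $\kappa(p)$ be half the Killing form evaluated on this cocharacter. For an open subset $A\cong\A^1$ of $C$, we define $\kappa(A)$ in the same way from a splitting type on $\overline A\cong\PP^1$; see Definition~\ref{def:type}. Let
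\[
\cM^{\mathrm K}_{\vec a}\subset\cM^{\mathrm{Kss}}_{\vec a}
\]
be the locus where $\kappa(p)\ge\kappa(C\setminus\{p\})$ for every point $p$ of weight exactly $\frac12\vec a\cdot\vec d$. It contains all K-stable quasimaps. If $G$ is a torus, then $\kappa=0$ and $\cM^{\mathrm K}_{\vec a}=\cM^{\mathrm{Kss}}_{\vec a}$. Comparing $\kappa$ with $\vec b\cdot\vec m$, for a parameter $\vec b\in\R^{r+1}$, gives loci $\cM_{\vec a}(\vec b)\subset\cM_{\vec a}$ (Definition~\ref{def:b}).

\subsection{Main results}
The first theorem constructs the moduli spaces and their wall crossings.

\begin{thm}[Moduli and wall crossing for GIT targets]\label{main:wall}
Fix a GIT target and suppose that $2g-2+\vec a\cdot\vec d\ge0$.
\begin{enumerate}
\item For every $\vec b\in\R^{r+1}$, the locus $\cM_{\vec a}(\vec b)$ is an open substack of the finite type Artin stack $\cM_{\vec a}$. It has a good moduli space $M_{\vec a}(\vec b)$ that is projective over $X_0$.
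\item The stack $\cM_{\vec a}(\vec b)$ is constant on each relatively open face of a finite rational hyperplane arrangement in $\R^{r+1}$. If $\vec b'$ lies in the closure of the face of $\vec b$, then $\cM_{\vec a}(\vec b)\subset\cM_{\vec a}(\vec b')$, and $M_{\vec a}(\vec b)\to M_{\vec a}(\vec b')$ is projective.
\item Let $\vec u\in\R^{r+1}$ and $0<\epsilon\ll1$. The stack $\cM^{\st}_{\vec a+\epsilon\vec u}$, when defined, equals $\cM_{\vec a}(\vec b)$ for some $\vec b$. In the CY case the same holds for $\cM^{\mathrm K}_{\vec a+\epsilon\vec u}$.
\end{enumerate}
Any two of the spaces $M^{\st}$ and $M^{\mathrm K}$ with the same target, genus, and degrees, and with arbitrary positive weights, are joined by a finite chain of the morphisms in \textup{(2)}.
\end{thm}

Theorem~\ref{main:wall} is deduced from Theorem~\ref{thm:HMcrit} and Proposition~\ref{prop:adjacent}.

In the CY case, write $\cM(c)=\cM_{\vec a}(c\vec a)$ for $c\in\R$. A \emph{polarization part} is a vector $\vec a'$ with $0\le\vec a'\le\vec a$ and $\vec a'\cdot\vec d>0$. Let $\cM^{\mathrm{bpcy}}_{\vec a,\vec a'}\subset\cM(0)$ be the locus where $H_{\vec a'}$ is ample.

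\begin{thm}[Comparison through the Calabi--Yau locus]\label{main:comparison}
Fix a GIT target, and consider the CY case with $0<\epsilon\ll1$.
\begin{enumerate}
\item For every polarization part, the stack $\cM^{\mathrm{bpcy}}_{\vec a,\vec a'}$ has a good moduli space. The open immersions $\cM^{\mathrm K}_{(1-\epsilon)\vec a}\subset\cM^{\mathrm{bpcy}}_{\vec a,\vec a'}\subset\cM(0)$ induce isomorphisms of schemes
\[
M^{\mathrm K}_{(1-\epsilon)\vec a}\cong M^{\mathrm{bpcy}}_{\vec a,\vec a'}\cong M(0).
\]
\item There are an integer $n\ge0$ and projective morphisms, induced by open immersions of stacks,
\[
M(0)\leftarrow M(\tfrac12)\to M(1)\leftarrow\cdots\to M(n)\leftarrow M(n+\tfrac12)=M^{\st}_{(1+\epsilon)\vec a}.
\]
If $G$ is a torus, one can take $n=0$.
\end{enumerate}
\end{thm}

For a torus the refinement imposes no condition, and we obtain the following.

\begin{thm}[Comparison without seminormalization]\label{main:torus}
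In the CY case, suppose that $G$ is a torus. Then $\cM(0)=\cM_{\vec a}$, and the good moduli space $M^{\mathrm{Kps}}_{(1-\epsilon)\vec a}$ of $\cM^{\mathrm{Kss}}_{(1-\epsilon)\vec a}$ is isomorphic to $M^{\mathrm{bpcy}}_{\vec a,\vec a'}$ for every polarization part. For every $\vec u$ with $\vec u\cdot\vec d>0$ and $0<\epsilon\ll1$, there is a canonical projective morphism
\[
M^{\st}_{\vec a+\epsilon\vec u}\longrightarrow M^{\mathrm{Kps}}_{(1-\epsilon)\vec a}.
\]
In particular, \eqref{eq:HM} holds without seminormalization for every $X\subset\PP^N$.
\end{thm}

Theorems~\ref{main:comparison} and~\ref{main:torus} are deduced from Theorem~\ref{thm:iso}. Each conclusion of Theorem~\ref{main:torus} can fail for a nonabelian group.

\begin{thm}[Nonabelian targets]\label{main:examples}
There are two GIT targets with $G=\GL_2$, each with CY weights $\vec a$, that have the following properties.
\begin{enumerate}
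\item For the first, neither $\cM^{\mathrm{Kss}}_{\vec a}$ nor $\cM_{\vec a}$ has a good moduli space. The spaces $M^{\st}_{(1+\epsilon)\vec a}$ and $M^{\mathrm K}_{(1-\epsilon)\vec a}$ are the Hirzebruch surfaces $\mathbb F_2$ and $\mathbb F_4$, so there is no birational morphism between them in either direction.
\item For the second, $\cM^{\mathrm{Kss}}_{\vec a}$ and $\cM_{\vec a}$ have good moduli spaces, but these are $\Spec\K[\eta]/(\eta^2)$ and $\Spec\K$.
\end{enumerate}
\end{thm}

Theorem~\ref{main:examples} is proved in Section~\ref{sec:examples}. We do not treat orbifold targets or sources of higher dimension.

\subsection{Construction of the wall crossing morphisms}
Semi-invariants define a morphism $\Phi$ from $\cM_{\vec a}$ to the product of $X_0$ with a stack of quasimaps to $\PP^N$, which has a good moduli space. The morphism $\Phi$ is proper, and the inverse determinant of cohomology of the adjoint bundle is $\Phi$-ample. We twist this line bundle by $\vec b$ and compute its Hilbert--Mumford weight on every degeneration. This identifies $\cM_{\vec a}(\vec b)$ with a relative semistable locus.

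The isomorphism in Theorem~\ref{main:comparison} comes from a $\Z^2$-graded chart at a quasimap with two components. The smoothing parameter $t$ of the node has degree $(1,1)$. The other generators have nonpositive degrees, and the degree of each relation lies on a coordinate axis. It follows that inverting $t$ neither creates nor kills an invariant function.

\subsection{Relation with existing moduli theories}
For projective space, the comparison between stable maps and the GIT quotient of quasimaps from $\PP^1$ goes back to Parker \cite{Parker}. For toric targets, the contraction from stable maps to quasimaps is in general constructed only on a closed substack \cite{Cobos}. The morphism in Theorem~\ref{main:torus} is defined everywhere, and does not come from contracting a component of the source.

Semistable quasimaps on a wall appear in Zhou's proof of the wall crossing formula \cite{Zhou}. Stephens \cite{Stephens} constructed their good moduli spaces for the target $\PP^N$ and proposed an extension to GIT targets. Theorem~\ref{main:wall} gives such an extension after splitting each wall into finitely many walls. The existence results that we take from \cite{HM,Stephens} concern only the target $\PP^N$.

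Several ideas used below are due to others. Absorbing markings into the target comes from \cite{CK}, and the Hartogs argument for properness from \cite{CKM}. Determinant line bundles that are positive on affine Grassmannians are used to study stability in \cite{Heinloth,HLH}. Our use of variation of GIT \cite{Thaddeus,DH} to split a single wall is analogous to the work of Matsuki and Wentworth on sheaves \cite{MW}. The chart in Section~\ref{sec:CY} is modeled on Drinfeld's use of the family $xy=t$ \cite{Drinfeld}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls relative GIT, defines $\kappa$, and treats the target $\PP^N$. Section~\ref{sec:wall} constructs the moduli spaces and wall crossings. Section~\ref{sec:CY} proves the comparison theorems, and Section~\ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and conventions}
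\begin{enumerate}
\item We record torus actions as gradings, and write $\gr v$ for the degree of a homogeneous element $v$. Put $\Theta=[\Spec\K[s]/\Gm]$ with $\gr s=1$.
\item A \emph{degeneration} of a point $x$ of a stack is a morphism $f$ from $\Theta$ with $f(1)\cong x$. For a line bundle $\Lambda$, put $\mu^\Lambda(f)=-\gr v$, where $v$ generates $f^*\Lambda|_0$. Thus $\mu^\Lambda(f)\ge0$ if some section of $\Lambda$ is nonzero at $x$.
\item Data of weight zero are forgotten, as in \cite{HM}. The case of quasimap weight zero in \cite{HM} corresponds to $W=\Spec\K$, $G=1$, and $d_0=0$.
\item Pointwise arguments are written for $\K$-points. They apply unchanged over any algebraically closed extension.
\end{enumerate}

\subsection{Good moduli spaces and relative GIT}
We use the basic properties of good moduli spaces and cohomologically affine morphisms from \cite[Sections~3 and~4]{Alper}, and the following standard form of GIT.

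\begin{prop}\label{prop:GIT}
Let $\mathcal Y$ be a stack of finite type with affine diagonal and a good moduli space $\pi\colon\mathcal Y\to Y$. Let $\Phi\colon\cM\to\mathcal Y$ be representable and proper, and let $\Lambda$ be a $\Phi$-ample line bundle. The points of $\cM$ all of whose degenerations satisfy $\mu^\Lambda\ge0$ form an open substack. Its good moduli space is $\mathbf{Proj}_Y\bigoplus_{n\ge0}(\pi\Phi)_*\Lambda^n$, which is projective over $Y$.
\end{prop}

\begin{proof}
A degeneration maps to a single point of $Y$, so the statement is \'etale local on $Y$. By \cite[Theorem~4.12]{AHR}, we may assume that $\mathcal Y=[\Spec R/H]$ with $H$ reductive. Then $\cM=[Z/H]$ with $Z$ projective over $\Spec R$, and degenerations are given by one-parameter subgroups for which the limit exists. The assertion is now the construction of the GIT quotient of $Z$, together with the Hilbert--Mumford criterion for schemes projective over an affine scheme \cite{GHH}.
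\end{proof}

\subsection{Invariants of quasimaps}
An effective divisor in the smooth locus of $C$ is a morphism to $[\A^1/\Gm]$ that sends generic points and nodes to the open point. Until Section~\ref{sec:examples}, we therefore replace $(W,G)$ by $(W\times\A^r,G\times\Gm^r)$ and regard the $D_i$ as part of $q$. The scheme $X$ is still an open substack of $\fX=[W/G]$. The stack $\fX$ carries line bundles $\sL_0=\sL,\sL_1,\dots,\sL_r$, with $q^*\sL_i=\cO(D_i)$ for $i\ge1$.

Let $\sG$ be the vector bundle on $\fX$ given by the adjoint representation. It is self-dual, by the trace form of a faithful representation. In particular $\det\sG$ is torsion.

Since $X\to X_0$ is projective, there is a unique morphism $q_{\reg}\colon C\to X$ that agrees with $q$ away from the base points. If $A\cong\A^1$ is open in $C$, then $\overline A\cong\PP^1$. Let $q_A\colon\overline A\to\fX$ be equal to $q$ on $A$ and to $q_{\reg}$ near the point $\overline A\setminus A$.

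\begin{defn}\label{def:type}
Let $F$ be a vector bundle on $\fX$.
\begin{enumerate}
\item Let $p\in C$ be a smooth point with local parameter $\zeta$. There is a frame $(v_j)$ of $q_{\reg}^*F$ at $p$ such that $(\zeta^{-k_j}v_j)$ is a frame of $q^*F$. The multiset $(k_j)$ is the \emph{type} of $F$ at $p$.
\item Let $A\cong\A^1$ be open in $C$, and write $q_A^*F\cong\bigoplus\cO(k_j)$. The multiset $(k_j)$ is the \emph{type} of $F$ at $A$.
\end{enumerate}
For $Y=p$ or $Y=A$, let $m_i(Y)$ be the type of $\sL_i$ at $Y$, and call $\vec a\cdot\vec m(Y)$ the \emph{weight} of $Y$. Put
\[
\kappa(Y)=\tfrac12\sum_jk_j^2,\qquad\text{where $(k_j)$ is the type of $\sG$ at $Y$.}
\]
\end{defn}

This agrees with the definition of $\vec m(p)$ in Section~\ref{sec:setup}. A power of each $\sL_i$ has global sections with no common zero on $X$, so $0\le\vec m(Y)\le\vec d$. If $C\cong\PP^1$, then $\vec m(p)+\vec m(C\setminus\{p\})=\vec d$.

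\begin{defn}
Let $q\in\cM_{\vec a}$. A \emph{critical point} is a point of weight $1$. An \emph{end} is an open subset $A\cong\A^1$ of weight $1$.
\end{defn}

There are two kinds of ends. Either $A$ is a rational tail with its node removed, or $C\cong\PP^1$ and $A=C\setminus\{p\}$. In the second case $p$ has weight $\vec a\cdot\vec d-1\ge1$, so we are in the CY case and $p$ is critical. In the CY case $-K_C$ is ample, so $C$ is $\PP^1$ or a union of two rational tails.

The stack $\cM_{\vec a}$, and the notions of critical point and end, depend only on the signs of $\vec a\cdot\vec d-2$ and of the finitely many numbers $\vec a\cdot\vec m-1$ with $\vec m$ integral and $0\le\vec m\le\vec d$. To construct moduli spaces, we may thus assume that $\vec a$ is rational.

Take a sufficiently divisible integer $m\ge2$ and put $\sH=\bigotimes_i\sL_i^{ma_i}$. Multiplying generators of the module of semi-invariants for $\theta^{ma_0}$ by the appropriate powers of the coordinates of $\A^r$, we obtain sections $s_0,\dots,s_N$ of $\sH$; we may assume $N\ge1$. Their common zero locus is the complement of $X$, and they define a closed immersion $X\hookrightarrow\PP^N\times X_0$.

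\begin{lem}\label{lem:basic}
Let $T$ be the connected center of the identity component $G^0$.
\begin{enumerate}
\item For every vector bundle $F$ on $\fX$ there is $k\ge0$ such that finitely many global sections of $F\otimes\sH^k$ generate it on $X$.
\item The numbers $\kappa(Y)$ are nonnegative integers, bounded in terms of the target and $\vec d$.
\item Let $P$ be a $G$-bundle on $\Spec\K[[\zeta]]$ with a trivialization over $\K((\zeta))$. If the induced trivialization of the adjoint bundle extends over $\K[[\zeta]]$, then $P$ is the modification of the trivial bundle by $\zeta^\lambda$ for a cocharacter $\lambda$ of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The locus $\{s_j\ne0\}$ is an affine scheme. A section of $F$ over it extends to $\fX$ after multiplication by a power of $s_j$.

(2) The type $(k_j)$ of $\sG$ is invariant under $k_j\mapsto-k_j$ by self-duality, so $\kappa(Y)$ is an integer. Apply (1) to $\sG$. At a point $p$, the sections generate $q_{\reg}^*(\sG\otimes\sH^k)$ and lie in $q^*(\sG\otimes\sH^k)$. On $\overline A$, they generically generate $q_A^*(\sG\otimes\sH^k)$. In both cases the type of $\sG\otimes\sH^k$ is nonnegative. By symmetry, $|k_j|\le km\,\vec a\cdot\vec d$.

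(3) By the Cartan decomposition, $P$ is given by a coset $h\zeta^\lambda G^0(\K[[\zeta]])$ with $h\in G^0(\K[[\zeta]])$. The hypothesis says that every root vanishes on $\lambda$. Hence $\lambda$ is a cocharacter of $T$, and $\zeta^\lambda$ commutes with $h$.
\end{proof}

\subsection{Quasimaps to projective space}\label{sec:PN}
Let $\cN$ be the analogue of $\cM_{\vec a}$ for the target $[\A^{N+1}/\Gm]$, with no boundary, degree $m\,\vec a\cdot\vec d$, and weight $1/m$. Its objects are tuples $(C,L,f_0,\dots,f_N)$. Replacing $q$ by $(C,q^*\sH,q^*s_0,\dots,q^*s_N)$ preserves the adjoint divisor and the weights of all points and affine lines. Together with the constant map $C\to X_0$, this defines
\[
\Phi\colon\cM_{\vec a}\longrightarrow\cN\times X_0 .
\]

We will use two \emph{elementary degenerations} in $\cN$.

\emph{Collapsing an end $A$.} In a coordinate $\zeta$ on $A$, the $f_j$ are polynomials whose maximal degree is $m$. On $C\times\A^1$, replace them by $s^mf_j(z/s)$, where $z=s\zeta$ is the coordinate on the new copy of $A$, and leave the other components unchanged. The coefficients of $z^m$ do not change, so these data glue if $\overline A$ is a tail. If $C\cong\PP^1$, we keep the base point of length $m$ at infinity. In the limit, $\overline A$ carries a constant map with a critical point at $z=0$.

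\emph{Expanding a critical point $p$.} If $p$ does not lie on a tail of weight $1$, blow up $(p,0)\in C\times\A^1$ and remove $m$ times the exceptional divisor from the sections. The limit has a new tail containing a critical point, and the adjoint degrees of the old components are unchanged. It belongs to $\cN$. If $p$ lies on a tail of weight $1$, put $p$ at $\zeta=0$. Then $f_j=c_j\zeta^m$, so collapsing this end is a product degeneration, and we take the opposite action. In both cases the limit of $p$ has the local coordinate $z=\zeta/s$.

\begin{prop}\label{prop:PN}
The stack $\cN$ is of finite type, has affine diagonal, and has a projective good moduli space.
\end{prop}

\begin{proof}
In the CY case, $\cN$ is the stack of boundary polarized CY quasimaps to $\PP^N$ with no boundary and weight $(0,1/m)$. The assertion is then \cite[Theorem~1.3 and Proposition~4.5]{HM}.

Otherwise, let $\cN_0\subset\cN$ be the stack of stable quasimaps of weight $1/m$. It is a proper Deligne--Mumford stack with projective coarse space $N_0$ by \cite[Theorem~1.1]{HM}. Replacing the tails of degree $m$ by base points of length $m$ defines a morphism $h\colon\cN\to\cN_0$; see \cite[Proposition~2.45 and the proof of Theorem~5.10]{HM} or \cite[Section~3.2]{Stephens}. It suffices to show that $h$ is of finite type, has affine diagonal, and is cohomologically affine, and that $h_*\cO$ is coherent. Indeed, $\cN$ then has a good moduli space finite over $N_0$. These properties are fpqc local on $\cN_0$, and $h$ is defined over $\mathbb Q$. So we may take $\K=\mathbb C$.

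Let $\mathcal Q$ and $\mathcal Q_0$ be the analogues of $\cN$ and $\cN_0$ with three distinct markings of coefficient $1$, away from the nodes and base points. Let $h'\colon\mathcal Q\to\mathcal Q_0$ be the contraction. By \cite[Theorem~A]{Stephens}, $\mathcal Q$ is of finite type with affine diagonal and has a proper good moduli space $Q$. Two objects with the same contraction have a common specialization, obtained by expanding critical points and collapsing tails. In it, each base point of length $m$ of the contraction is replaced by a constant tail with one base point. Hence $Q$ is finite over the coarse space $Q_0$ of $\mathcal Q_0$.

Since $\mathcal Q_0$ has finite diagonal, $h'$ is cohomologically affine. \'Etale locally on $Q_0$ we have $\mathcal Q_0=[V/\Gamma]$ with $V$ affine and $\Gamma$ finite. There $\mathcal Q\times_{\mathcal Q_0}V$ is finite over $\mathcal Q$, so its ring of functions is finite over $\cO(V)^\Gamma$. Thus $h'_*\cO$ is coherent.

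Finally, the objects of $\mathcal Q_0$ that remain stable when the markings are forgotten form an open substack, which is smooth and surjective over $\cN_0$. Over it, $h'$ is the base change of $h$. Hence $h$ has the required properties.
\end{proof}

\section{Moduli of semistable quasimaps and wall crossing}\label{sec:wall}

In this section $2g-2+\vec a\cdot\vec d\ge0$.

\begin{defn}\label{def:b}
For $\vec b\in\R^{r+1}$, put $e(Y)=\kappa(Y)-\vec b\cdot\vec m(Y)$. An object of $\cM_{\vec a}$ is \emph{$\vec b$-semistable} if the following conditions hold.
\begin{enumerate}
\item[(S1)] $e(p)\ge0$ for every critical point $p$.
\item[(S2)] $e(A)\le0$ for every end $A$ whose closure is a rational tail.
\item[(S3)] In the CY case, if $C$ is smooth, then $e(p)\ge e(C\setminus\{p\})$ for every critical point $p$.
\end{enumerate}
We write $\cM_{\vec a}(\vec b)$ for the locus of such objects.
\end{defn}

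\subsection{Positivity of the determinant line bundle}
For a vector bundle $F$ on $\fX$, let $\lambda(F)$ be the determinant of cohomology of $q^*F$. It is a line bundle on $\cM_{\vec a}$. For rational $\vec b$, define the $\mathbb Q$-line bundle
\[
\Lambda_{\vec b}=\lambda(\sG)^{-1}\otimes\bigotimes_{i=0}^r\bigl(\lambda(\sL_i)\otimes\lambda(\sL_i^{-1})^{-1}\bigr)^{b_i}.
\]

\begin{prop}\label{prop:Phi}
The morphism $\Phi$ is representable and proper, and $\Lambda_{\vec b}$ is $\Phi$-ample.
\end{prop}

\begin{proof}
Take $S\to\cN\times X_0$ with $S$ connected, affine, and of finite type. Let $(C,L,f_j)$ be the corresponding family and $U\subset C$ the complement of its base locus. The fiber product $Z$ of $S$ with $\cM_{\vec a}$ parameterizes the lifts to $\fX$, of degree $\vec d$, of
\[
C\longrightarrow[\A^{N+1}/\Gm]\times X_0 .
\]
Over $U$, a lift is unique up to unique isomorphism, since $X$ is a closed subscheme of $\PP^N\times X_0$.

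\emph{Step 1: finite type.} Let $E$ be a representation of $G$ with torsion determinant, and let $\mathscr E$ be the associated bundle on $\fX$. Lemma~\ref{lem:basic}(1) gives homomorphisms
\[
q^*\mathscr E^\vee\otimes L^{-k}\longrightarrow\cO_C^{\oplus n}
\]
that are injective on every fiber. Their cokernels are flat with a fixed Hilbert polynomial. We obtain a morphism $\rho_E$ from $Z$ to a Quot scheme projective over $S$.

Choose $E$ faithful. The subsheaf determines $q^*\mathscr E$. The remaining data are a reduction of its structure group to $G$, a section of the associated $W$-bundle, and an isomorphism $q^*\sH\cong L$, subject to closed conditions. Since $\GL(E)/G$ is affine, each of these is a section of an affine scheme of finite type over the curve. Such sections are parameterized by a scheme affine and of finite type over the base. Hence $Z$ is affine and of finite type over the open part of the Quot scheme where the subsheaf is locally free. In particular, $Z$ is a separated $S$-scheme of finite type.

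\emph{Step 2: properness.} Let $R$ be a discrete valuation ring over $S$ with fraction field $K$, and take a lift over $C_K$. Since $U_R$ is flat over $R$, it maps into $X$. So the lift extends to $C_K\cup U_R$. The complement consists of finitely many regular points of codimension two. The vector bundle $q^*\mathscr E$ extends over them, because reflexive sheaves on a regular surface are locally free. The other data in Step 1 are sections of affine morphisms, so they extend by Hartogs' theorem.

\emph{Step 3: ampleness.} Take $E$ to be the adjoint representation. Consider two lifts over an uncountable algebraically closed field with the same image under $\rho_E$. Their $G$-bundles are identified over $U$, and the identification extends to the adjoint bundles. By Lemma~\ref{lem:basic}(3), one lift is determined by the other and by a cocharacter of $T$ at each base point. Thus the fibers of $\rho_E$ are countable, and hence finite. By Step 2, $\rho_E$ is a finite morphism.

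Ampleness can be checked over a geometric point of $S$. Pulling back Grothendieck's ample line bundle from the Quot scheme, we find that $\det R\Gamma(q^*\sG\otimes M)^{-1}$ is ample on $Z$ for some line bundle $M$ on $C$. Represent $M$ by a divisor in the smooth locus. Twisting by a smooth point $p$ changes this determinant by $\det(q^*\sG|_p)$, which is torsion. Hence $\lambda(\sG)^{-1}$ is ample.

It remains to see that $\lambda(\sL_i^{\pm1})$ is numerically trivial on $Z$. Let $B\to Z$ be a smooth connected projective curve. On $U\times B$, the bundle $q^*\sL_i$ is the pullback of $q_{\reg}^*\sL_i$. On $C\times B$, the two therefore differ by a combination of the divisors $\{p\}\times B$. So $q^*\sL_i$ is pulled back from $C$, and $\lambda(\sL_i^{\pm1})$ is trivial on $B$.
\end{proof}

By properness, each elementary degeneration of $\Phi(q)$ lifts uniquely to a degeneration of $q$. We use the same names for these lifts.

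\subsection{Degenerations and the numerical criterion}
Let $f$ be a degeneration of $q$ in $\cM_{\vec a}$. It consists of an equivariant family $\cC\to\A^1$ and an invariant morphism $Q\colon\cC\to\fX$. Let $(C_0,q_0)$ be the central fiber. Each critical point $x$ of $q_0$ is fixed. Define $n_x\in\Z$ by requiring that the cotangent line of $C_0$ at $x$ have degree $-n_x$.

\begin{lem}\label{lem:weight}
A component of $C_0$ with nontrivial action is a rational tail or all of $C_0\cong\PP^1$, and its fixed points that are smooth on $C_0$ are critical. Moreover,
\[
\mu^{\Lambda_{\vec b}}(f)=\sum_x n_x\,e(x),
\]
where $x$ runs over the critical points of $q_0$.
\end{lem}

\begin{proof}
On such a component, $q_{0,\reg}$ is constant and all base points are fixed. Its normalization is $\PP^1$, with two fixed points. The degree of $K_{C_0}+H_{\vec a}$ on it is $-2$ plus one term for each fixed point. This term is $1$ at a node and is the weight at a smooth point. Since the degree is nonnegative, both terms equal $1$. The two points cannot both lie over nodes, because $K_{C_0}+(1+\delta)H_{\vec a}$ is ample. This proves the first assertion.

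Let $F$ be a vector bundle on $\fX$. The action on $q_0^*F$ and on $q_{0,\reg}^*F$ is trivial over the fixed components and the nodes, since generic points and nodes map to the scheme $X$. On the other components $q_{0,\reg}^*F$ is equivariantly trivial. By the normalization sequence, $\det R\Gamma(q_{0,\reg}^*F)$ has degree zero.

At a critical point $x$ with $n_x\ne0$, take a homogeneous coordinate $z$. Then $q_0^*F$ has a frame $(z^{-k_{x,j}}v_j)$, where $(v_j)$ is an invariant frame of $q_{0,\reg}^*F$ and $(k_{x,j})$ is the type. Passing from $\cO$ to $z^{-k}\cO$ changes the degree of the determinant by $n_xk(k+1)/2$, for either sign of $k$. Hence $\lambda(F)|_{q_0}$ has degree
\[
\sum_x n_x\sum_j\frac{k_{x,j}(k_{x,j}+1)}2 .
\]
For $F=\sG$ we have $\sum_jk_{x,j}=0$, so this is $\sum n_x\kappa(x)$. The difference of the values for $\sL_i$ and $\sL_i^{-1}$ is $\sum n_xm_i(x)$. The formula follows.
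\end{proof}

The next lemma expresses each term through the original quasimap.

\begin{lem}\label{lem:limit}
Let $x$ be a critical point of $q_0$.
\begin{enumerate}
\item If $n_x>0$, there is a critical point $p$ of $q$ that specializes to $x$, with $\vec m(p)=\vec m(x)$ and $\kappa(p)=\kappa(x)$.
\item If $n_x<0$, there is an end $A$ of $q$, all of whose points specialize to $x$, with $\vec m(A)=\vec m(x)$ and $\kappa(A)=\kappa(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=n_x$. Take a connected invariant affine neighborhood $\Spec R$ of $x$ that is smooth over $\A^1$. Choose a homogeneous $z\in R$ with $\gr z=-n$ that restricts to a local parameter of $C_0$ at $x$. Then $R\subset\K[[s,z]]$. Let $\rho\colon\cC\dashrightarrow C$ be the projection given by $\cC|_{s\ne0}=C\times\Gm$, so that $Q=q\circ\rho$ on $\{s\ne0\}$. The invariant function $\zeta=s^nz$ is a rational function on a component $E$ of $C$. Fix a vector bundle $F$ on $\fX$.

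Suppose that $n>0$. Each nonzero homogeneous element of $R$ is a monomial in $s,z$ times a unit of $\K[[\zeta]]$. So each nonzero element of $\K(E)$ is a power of $\zeta$ times a unit of $\cO_{\cC,x}$. Let $p$ be the point where the invariant curve $\{z=0\}$ through $x$ meets $C$. It follows that $\zeta$ is a local parameter at $p$, and that $\rho$ is regular at $x$ with $\rho(x)=p$.

The base locus of $Q$ is invariant and does not contain $\{s=0\}$. Near $x$ it is therefore contained in $\{z=0\}$. As $X$ is separated, $Q=q_{\reg}\circ\rho$ on $\{z\ne0\}$ near $x$. Choose $(v_j)$ and $(k_j)$ at $p$ as in Definition~\ref{def:type}(1).

Suppose instead that $n<0$. Then $s$ and $z$ both have positive degree, so $R=\K[s,z]$. Hence $A=C\cap\Spec R$ is an affine line with coordinate $\zeta$, and all its points specialize to $x$. The map $\rho$ extends to
\[
\Spec R\setminus\{x\}\longrightarrow\overline A,\qquad(s,z)\longmapsto[z:s^{-n}].
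\]
On this set $Q=q_A\circ\rho$. Indeed, this holds where $s\ne0$, and both sides map into $X$ near $\{s=0,\ z\ne0\}$. Let $(k_j)$ be the type of $F$ at $A$. Choose a frame $(v_j)$ of $q_A^*F$ on $\overline A\setminus\{\zeta=0\}$ such that $(\zeta^{-k_j}v_j)$ is a frame on $A$.

In both cases, near $x$, the sections $z^{-k_j}\rho^*v_j$ form a frame of $Q^*F$ where $z\ne0$ and where $s\ne0$. By Hartogs' theorem they form a frame at $x$. On $\{s=0\}$, the $\rho^*v_j$ give a constant frame of $q_{0,\reg}^*F$. Hence $(k_j)$ is also the type of $F$ at $x$. Applying this to $\sG$ and to the $\sL_i$ gives the stated equalities. In particular $p$, respectively $A$, has weight $1$.
\end{proof}

\begin{thm}\label{thm:HMcrit}
Let $\vec b$ be rational. An object $q\in\cM_{\vec a}$ is $\vec b$-semistable if and only if $\mu^{\Lambda_{\vec b}}(f)\ge0$ for every degeneration $f$ of $q$.
\end{thm}

\begin{proof}
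By Lemmas~\ref{lem:weight} and~\ref{lem:limit}, expanding a critical point $p$ gives $\mu=e(p)$, and collapsing the end $A$ of a tail gives $\mu=-e(A)$. Collapsing an end $C\setminus\{p\}$ of a smooth curve gives $\mu=e(p)-e(C\setminus\{p\})$. So the numerical condition implies (S1)--(S3).

Conversely, assume (S1)--(S3), and let $f$ be a degeneration. By Lemma~\ref{lem:limit}, the term $n_xe(x)$ is nonnegative if $n_x\ge0$. It is also nonnegative if $n_x<0$ and the corresponding end lies on a tail.

It remains to treat the CY case with $C$ smooth, when some $n_x<0$ corresponds to an end $A=C\setminus\{p\}$. We claim that $q_0$ has exactly one other critical point $x'$, and that
\[
n_x+n_{x'}\ge0 .
\]
If $C_0$ is smooth, then $x'$ is the other fixed point and $n_{x'}=-n_x$. Otherwise $\cC$ has a formal equation $uv=s^k$ at the node, with $k\ge1$ and $u,v$ homogeneous. If $u$ is the coordinate on the component containing $x$, then $\gr u=n_x$ and $\gr v=k-n_x>0$. So the action on the second component is nontrivial, and its smooth fixed point $x'$ is critical with $n_{x'}=k-n_x$. This proves the claim.

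The critical point of $q$ attached to $x'$ by Lemma~\ref{lem:limit} does not specialize to $x$. It is therefore not in $A$, so it is $p$. By (S1) and (S3),
\[
\mu^{\Lambda_{\vec b}}(f)=|n_x|\bigl(e(p)-e(A)\bigr)+(n_x+n_{x'})\,e(p)\ge0. \qedhere
\]
\end{proof}

\subsection{Wall crossing}

\begin{prop}\label{prop:adjacent}
Fix $\vec u\in\R^{r+1}$, and take $0<\epsilon\ll1$ and $R\gg0$.
\begin{enumerate}
\item If $2g-2+(\vec a+\epsilon\vec u)\cdot\vec d>0$, then $\cM^{\st}_{\vec a+\epsilon\vec u}=\cM_{\vec a}(R\vec u-\vec a)$.
\item In the CY case, $\cM^{\mathrm K}_{\vec a+\epsilon\vec u}=\cM_{\vec a}(R\vec u-R^2\vec a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\vec m$ and $\kappa$ take finitely many values, $\epsilon$ and $R$ can be chosen uniformly.

(1) A quasimap is stable for $\vec a+\epsilon\vec u$ exactly when it lies in $\cM_{\vec a}$, its critical points satisfy $\vec u\cdot\vec m(p)\le0$, and the ends of its tails satisfy $\vec u\cdot\vec m(A)>0$. On critical points and ends we have
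\[
e=\kappa+1-R\,\vec u\cdot\vec m,
\]
which is positive if $\vec u\cdot\vec m\le0$ and negative otherwise. So the two inequalities are (S1) and (S2). In the CY case the hypothesis says that $\vec u\cdot\vec d>0$. Then (S1) gives $\vec u\cdot\vec m(C\setminus\{p\})>0$, which implies (S3).

(2) Now $e=\kappa+R^2-R\,\vec u\cdot\vec m>0$. Hence (S1) always holds, and (S2) says that $C$ is smooth. Condition (S3) says that each critical point satisfies $\vec u\cdot\vec m(p)\le\frac12\vec u\cdot\vec d$, with $\kappa(p)\ge\kappa(C\setminus\{p\})$ in case of equality. Together with the inequalities $\vec a\cdot\vec m(p)\le1$, this is the definition of $\cM^{\mathrm K}_{\vec a+\epsilon\vec u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:wall}]
By Lemma~\ref{lem:basic}(2), conditions (S1)--(S3) are drawn from a finite list of non-strict affine inequalities in $\vec b$ with integer coefficients. This gives the arrangement and the inclusions in (2). Each face contains a rational point, so (1) follows from Propositions~\ref{prop:GIT}, \ref{prop:PN}, and~\ref{prop:Phi} and Theorem~\ref{thm:HMcrit}. The inclusions induce morphisms of good moduli spaces. These are projective because source and target are projective over $X_0$. Part (3) is Proposition~\ref{prop:adjacent}.

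Along a segment of stable weights, the stack $\cM^{\st}$ changes at only finitely many points. The same is true of $\cM^{\mathrm K}$ along a segment of CY weights, and every log Fano weight is proportional to a CY weight. At each such point $\vec a$, part (3) writes the stack at $\vec a$ and the stacks on both sides in the form $\cM_{\vec a}(\vec b)$. We join them by segments in $\vec b$ and apply (2). At a CY weight, the same argument joins a stack $\cM^{\st}$ to a stack $\cM^{\mathrm K}$.
\end{proof}

\section{Moduli of boundary polarized Calabi--Yau quasimaps}\label{sec:CY}

We now consider the CY case. For $\vec b=0$, condition (S1) always holds. Condition (S2) says that, when $C$ is nodal, $q^*\sG$ is trivial on both components. The locus in $\cM(0)$ where $C$ is smooth is $\cM^{\mathrm K}_{\vec a}$. The \emph{multidegree} of a nodal object is the unordered pair of the degree vectors of its two components.

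\begin{lem}\label{lem:graded}
Let $B$ be a $\Z^2$-graded polynomial ring over $\K$ whose variables have degrees in $\Z_{\le0}^2$, and let $\gr t=(1,1)$. Let $I\subset B[t]$ be generated by homogeneous elements whose degrees lie on the coordinate axes. Put $R=B[t]/I$. Then $R\to R[t^{-1}]$ is bijective in degree $(0,0)$.
\end{lem}

\begin{proof}
If a monomial contains a negative power of $t$, both coordinates of its degree are negative. Hence $B[t]_\nu=B[t^{\pm1}]_\nu$ whenever $\nu$ lies on a coordinate axis. Apply this to $\nu=0$ and to $\nu=-\gr h$ for each generator $h$ of $I$. It shows that the two polynomial rings agree in degree zero, and that so do $I$ and $I[t^{-1}]$.
\end{proof}

\begin{thm}\label{thm:iso}
Let $j\colon\mathcal U\hookrightarrow\cM(0)$ be the complement of the nodal objects whose multidegree lies in a given set. Let $\pi\colon\cM(0)\to M(0)$ be the good moduli space. Then $\pi\circ j$ is a good moduli space of $\mathcal U$.
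\end{thm}

\begin{proof}
The nodal locus is locally cut out by one equation, and the multidegree is locally constant on it. So $j$ is an affine open immersion, and $\pi\circ j$ is cohomologically affine. Let $\mathcal F$ be the kernel or the cokernel of $\cO\to j_*\cO_{\mathcal U}$. Since $\pi_*$ is exact, it suffices to prove that $\pi_*\mathcal F=0$. Suppose that $\sigma$ is a nonzero section of $\mathcal F$ over $\pi^{-1}(V)$, for an open subset $V\subset M(0)$.

\emph{Step 1: a special point of the support.} The support of $\sigma$ is closed in $\pi^{-1}(V)$ and disjoint from $\mathcal U$. Take a point $q$ in it and collapse one of its two ends $A$. By Lemma~\ref{lem:limit}, the new critical point $x$ has $\kappa(x)=\kappa(A)=0$. The regular part of the limit is constant on this component, so the adjoint bundle is trivial there. The other component is unchanged. Hence the limit lies in $\cM(0)$. It has the same image in $M(0)$ as $q$, so it lies in the support of $\sigma$.

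Collapse the other end as well. We obtain a point $q_0$ of the support for which $q_{0,\reg}$ is constant and the only base points are $p_1,p_2$, one on each component. By Lemma~\ref{lem:basic}(3), its $G$-bundle is induced from the $T$-bundle $\cO(\lambda_1p_1+\lambda_2p_2)$, for cocharacters $\lambda_1,\lambda_2$ of $T$. In the canonical trivialization away from $p_1,p_2$, the quasimap $q_0$ is a constant map to $W$.

\emph{Step 2: a chart.} Let $\cC$ be the closure of $\{xy=t\}$ in $\PP^1\times\PP^1\times\A^1$, with sections $p_1=(\infty,0)$ and $p_2=(0,\infty)$. Identify its central fiber with the source of $q_0$. The torus $H=\Gm^2$ acts with
\[
\gr x=(1,0),\qquad\gr y=(0,1),\qquad\gr t=(1,1).
\]
Let $\mathcal P$ be the $H$-equivariant $T$-bundle $\cO(\lambda_1p_1+\lambda_2p_2)$ on $\cC$. Let $Z=\Spec R$ be the $\A^1$-scheme of sections of $\mathcal P\times^TW$.

The family $\cC$ is versal. The adjoint bundle of $\mathcal P\times^TG$ is trivial, so its $H^1$ vanishes on every fiber. Hence the morphism from $\A^1$ to the stack of nodal curves with a $G$-bundle is smooth. By base change, $Z$ is smooth over the stack of maps from nodal curves to $\fX$, and this morphism factors through $[Z/H]$. By Step 1, $q_0$ is the image of an $H$-fixed point $z_0\in Z$.

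\emph{Step 3: equations of the chart.} Embed $W$ in an affine space whose coordinates are $T$-eigenfunctions. Over a $\K[t]$-algebra $S$, a point of $Z$ is a tuple of sections $\phi_i$ of line bundles $\cO(e_{i1}p_1+e_{i2}p_2)$ that satisfies the equations of $W$. The integers $e_{i1},e_{i2}$ may be negative. On the schematically dense open subset $\Spec S[x,y]/(xy-t)$, write
\[
\phi_i=\gamma_i+\sum_{k\ge1}\alpha_{ik}x^k+\sum_{k\ge1}\beta_{ik}y^k,
\]
where only $k\le\max(e_{i1},e_{i2})$ occurs. Since $\gr\phi_i=0$, we have
\[
\gr\gamma_i=(0,0),\qquad\gr\alpha_{ik}=(-k,0),\qquad\gr\beta_{ik}=(0,-k).
\]
These coefficients generate $R$ over $\K[t]$, subject to two kinds of relations.

First, the pole order of $\phi_i$ along $p_1$ is at most $e_{i1}$. Substituting $y=t/x$, this is the vanishing of some of the coefficients $\alpha_{ik}$, $\gamma_i$, and $t^k\beta_{ik}$. Their degrees are $(-k,0)$, $(0,0)$, and $(k,0)$. The condition along $p_2$ is symmetric.

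Second, $h(\phi)=0$ for each equation $h$ of $W$. This is the vanishing of the coefficients of $h(\phi)$ in the basis $1,x^k,y^k$. Their degrees are $(0,0)$, $(-k,0)$, and $(0,-k)$. Thus Lemma~\ref{lem:graded} applies to $R$.

\emph{Step 4: conclusion.} The preimage of $\pi^{-1}(V)$ in $Z$ is an invariant open neighborhood of the fixed point $z_0$. It contains $\Spec R_u$ for some $u\in R$ of degree zero with $u(z_0)\ne0$. All nodal objects in the chart have the multidegree of $q_0$. So the preimage of $\mathcal U$ in $\Spec R_u$ is $\{t\ne0\}$.

The section $\sigma$ therefore pulls back to an element of degree zero in the kernel or cokernel of $R_u\to R_u[t^{-1}]$. This element is nonzero, because the chart is flat and $q_0$ is in the support of $\sigma$. This contradicts Lemma~\ref{lem:graded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:comparison}]
The stack $\cM^{\mathrm K}_{(1-\epsilon)\vec a}=\cM^{\mathrm K}_{\vec a}$ is obtained from $\cM(0)$ by removing all nodal objects. The stack $\cM^{\mathrm{bpcy}}_{\vec a,\vec a'}$ is obtained by removing those for which $H_{\vec a'}$ has degree zero on a component. Theorem~\ref{thm:iso} applies to both and proves (1).

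For $\vec b=c\vec a$, conditions (S1) and (S2) read $\kappa(p)\ge c$ and $\kappa(A)\le c$, while (S3) does not depend on $c$. Since $\kappa$ is integral, $\cM(i+\frac12)\subset\cM(i)\cap\cM(i+1)$ for $i\in\Z$. Let $n\ge0$ be an integer bounding $\kappa$; for a torus take $n=0$. Then $\cM(n+\frac12)$ is the locus without critical points, which is $\cM^{\st}_{(1+\epsilon)\vec a}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:torus}]
Since $\kappa=0$, we have $\cM(0)=\cM_{\vec a}$ and $\cM^{\mathrm K}=\cM^{\mathrm{Kss}}$. The isomorphism is Theorem~\ref{main:comparison}(1). Proposition~\ref{prop:adjacent} gives $\cM^{\st}_{\vec a+\epsilon\vec u}\subset\cM_{\vec a}$, and hence the morphism.

For the last assertion, take $W=\operatorname{Cone}(X)$ and $G=\Gm$. In the notation of \cite[Theorem~1.4]{HM}, take
\[
\vec a=(w_1+w_2,\vec a_1,\vec a_2),\qquad\vec u=\vec a'=(w_2,0,\vec a_2).
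\]
Then $\cM^{\st}_{\vec a+\epsilon\vec u}$, $\cM^{\mathrm{bpcy}}_{\vec a,\vec a'}$, and $\cM^{\mathrm{Kss}}_{(1-\epsilon)\vec a}$ are the three stacks of that theorem.
\end{proof}

\begin{rem}
Compose the morphism of Theorem~\ref{main:torus} with the reduction morphisms of \cite[Theorem~1.1]{HM}. For every $X\subset\PP^N$ and $d\ge2$, this gives a morphism from the Kontsevich space $\overline M_{0,0}(X,d)$, with its natural scheme structure, to the K-moduli space of log Fano quasimaps of degree $d$.
\end{rem}

\section{Two nonabelian examples}\label{sec:examples}

Let $V=\K^2$ with basis $e_1,e_2$, and take $G=\GL(V)$ and $\theta=\det$. Put
\[
W_1=(V\otimes{\det}^{-1})\oplus(V\otimes\det),
\]
and write its points as $(u,v)$. The semi-invariants are the multiples of the powers of $\delta=u\wedge v$, which has character $\det$. The orbit map of $(e_1,e_2)$ is an isomorphism $G\to\{\delta\ne0\}$. Its inverse sends $(u,v)$ to the matrix with columns $\delta u$ and $\delta^{-1}v$. So $W_1$ is a GIT target, and $X$ is a point.

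A quasimap to $[W_1/G]$ is a rank two bundle $\mathcal V$ with a homomorphism
\[
\varphi=(u,v)\colon\cO(B)\oplus\cO(-B)\longrightarrow\mathcal V,
\]
where $B=\operatorname{div}(\det\varphi)$ is the base divisor. Suppose that, in a family, $B$ is \'etale over the base. Let $\tau=\cO(B)|_B$ be the relative tangent bundle along $B$. Then $\varphi|_B$ has constant rank one, and $\mathcal V$ is the elementary transformation determined by its kernel. Hence the quasimaps with base divisor $B$ correspond to the line subbundles of $\tau\oplus\tau^{-1}$.

\begin{proof}[Proof of Theorem~\ref{main:examples}]
(1) Take the target $W_1$ with $r=3$, $\vec d=(1,1,1,1)$, and $\vec a=(\frac12,\frac12,\frac12,\frac12)$. Write $B=p$ and $D_i=p_i$. The stacks $\cM^{\mathrm{Kss}}_{\vec a}$, $\cM_{\vec a}$, and $\cM^{\st}_{(1+\epsilon)\vec a}$ are the bundles $\PP(\tau\oplus\tau^{-1})$ over the corresponding stacks of four weighted points.

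Consider the configuration $p=p_1$, $p_2=p_3$, on a smooth curve for $\cM^{\mathrm{Kss}}_{\vec a}$ and on a nodal curve for $\cM_{\vec a}$. It is a closed point of the stack of configurations. Its stabilizer is a torus acting nontrivially on the fiber $\PP^1$. So a general point of this fiber specializes to two distinct closed points, and neither stack has a good moduli space.

The stable configurations form $\overline M_{0,4}\cong\PP^1$, on which $\tau$ has degree $-1$. Hence $M^{\st}_{(1+\epsilon)\vec a}\cong\mathbb F_2$.

If $\mathcal V$ has type $(k_1,k_2)$ at $Y$, then $\kappa(Y)=(k_1-k_2)^2$. This is zero if $Y$ does not contain $p$. It is positive if $Y$ contains $p$, since then $k_1+k_2=1$. So the refinement excludes $p_i=p_j$ for $i\ne j$, and allows $p=p_i$. We may fix $(p_1,p_2,p_3)=(0,1,\infty)$ and let $p$ move in $\PP^1$, where $\tau$ has degree $2$. Hence $M^{\mathrm K}_{(1-\epsilon)\vec a}\cong\mathbb F_4$. A birational morphism between smooth projective surfaces of equal Picard number is an isomorphism, so there is none here.

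(2) Let $W_2$ be the closure of the orbit of $(e_1,e_2,e_1^2)$ in $W_1\oplus(\operatorname{Sym}^2V\otimes\det^{-3})$. It is the closure of the graph of $u^2/\delta$ over $\{\delta\ne0\}$. A semi-invariant is determined on the dense orbit, so again $W_2^{\mathrm{ss}}=\{\delta\ne0\}\cong G$. In a family, the complement of $B$ is schematically dense. Hence a family of quasimaps to $[W_1/G]$ lifts to $[W_2/G]$ if and only if $u^2|_B=0$, and the lift is unique.

Take $r=0$, $d_0=2$, and $a_0=1$. Then $B$ is \'etale of degree two, with one point on each component when $C$ is nodal. The family $xy=t$ of Section~\ref{sec:CY} identifies the stack of pairs $(C,B)$ with $[\A^1/(H\rtimes\Z/2)]$.

If $u^2|_B=0$, then $v|_B$ is an isomorphism onto the image of $\varphi|_B$. So $u|_B=v|_B\circ\xi$ for a unique $\xi\colon\tau\to\tau^{-1}$, and the condition becomes $\xi^2=0$. Write $\xi=\xi_1\,d(1/x)^2$ at $p_1$ and $\xi=\xi_2\,d(1/y)^2$ at $p_2$. We obtain
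\[
\cM_{\vec a}=\bigl[\Spec\bigl(\K[t,\xi_1,\xi_2]/(\xi_1^2,\xi_2^2)\bigr)\big/(H\rtimes\Z/2)\bigr],
\]
where $\gr t=(1,1)$, $\gr\xi_1=(2,0)$, $\gr\xi_2=(0,2)$, and the involution exchanges $\xi_1$ and $\xi_2$. The ring of invariants is $\K$. The substack $\cM^{\mathrm{Kss}}_{\vec a}$ is $\{t\ne0\}$. Its ring of invariants has basis $1$ and $\eta=\xi_1\xi_2t^{-2}$, with $\eta^2=0$.
\end{proof}

\begin{thebibliography}{GHH15}
\bibitem[Alp13]{Alper} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).
\bibitem[AHR20]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).
\bibitem[CK16]{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Big $I$-functions}, Adv. Stud. Pure Math. \textbf{69} (2016).
\bibitem[CKM14]{CKM} I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014).
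\bibitem[Cob24]{Cobos} A.~Cobos Rabano, \emph{The contraction morphism between maps and quasimaps to toric varieties}, arXiv:2412.16295.
\bibitem[DH98]{DH} I.~Dolgachev and Y.~Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES \textbf{87} (1998).
\bibitem[Dri13]{Drinfeld} V.~Drinfeld, \emph{On algebraic spaces with an action of $\Gm$}, arXiv:1308.2604.
\bibitem[GHH15]{GHH} M.~Gulbrandsen, L.~Halle, and K.~Hulek, \emph{A relative Hilbert--Mumford criterion}, Manuscripta Math. \textbf{148} (2015).
\bibitem[HF23]{HLH} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{The structure of the moduli of gauged maps from a smooth curve}, preprint (2023).
\bibitem[HH25]{HH} K.~Hashizume and M.~Hattori, \emph{K-moduli of quasimaps and on quasi-projectivity of moduli of K-stable Calabi--Yau fibrations over curves}, arXiv:2504.21519.
\bibitem[HM26]{HM} M.~Hattori and Y.~Maeda, \emph{K-moduli wall crossing for quasimaps to a projective variety}, arXiv:2610.10784.
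\bibitem[Hei17]{Heinloth} J.~Heinloth, \emph{Hilbert--Mumford stability on algebraic stacks and applications to $\mathcal G$-bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).
\bibitem[MOP11]{MOP} A.~Marian, D.~Oprea, and R.~Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. \textbf{15} (2011).
\bibitem[MW97]{MW} K.~Matsuki and R.~Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997).
\bibitem[Par07]{Parker} A.~Parker, \emph{An elementary GIT construction of the moduli space of stable maps}, Illinois J. Math. \textbf{51} (2007).
\bibitem[Ste26]{Stephens} S.~Stephens, \emph{Strictly semistable quasimaps on the wall}, arXiv:2606.13783.
\bibitem[Tha96]{Thaddeus} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).
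\bibitem[Tod11]{Toda} Y.~Toda, \emph{Moduli spaces of stable quotients and wall-crossing phenomena}, Compos. Math. \textbf{147} (2011).
\bibitem[Zho22]{Zhou} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. \textbf{227} (2022).
\end{thebibliography}

\end{document}
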